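\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\He}{\mathsf{H}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Lo}{L_{\emptyset}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\begin{document}
\title{Undecidability of small Henkin quantifiers in the empty vocabulary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the decision problem for the logic of pure equality extended by a single Henkin quantifier. We show that the quantifier $\Ex_2$, which has two rows of the form $\forall\exists\exists$, gives an undecidable logic, both over all models and over finite models. Hence the logic of $\Ex_n$ is decidable exactly when $n=1$, which solves a problem of Zdanowski for this family. For the quantifiers $\He_n$ with $n$ rows $\forall\exists$ we obtain undecidability for all $n\geq 4$, leaving only $n=3$ open. The best previous undecidability results were for $\Ex_{10}$ and $\He_{12}$.
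\end{abstract}

\section{Introduction}

This article concerns the decision problem for the partially ordered quantifiers of Henkin \cite{henkin61} in the empty vocabulary. We consider the two families
\[
\He_n=\begin{pmatrix}\forall x_1\,\exists y_1\\ \vdots\\ \forall x_n\,\exists y_n\end{pmatrix}
\qquad\text{and}\qquad
\Ex_n=\begin{pmatrix}\forall x\,\exists y_1\ldots\exists y_n\\ \forall z\,\exists w_1\ldots\exists w_n\end{pmatrix},
\]
in which each existential variable depends only on the universal variable of its own row. We write $\Lo(Q)$ for the first-order logic of pure equality extended by the quantifier $Q$. Our main result is that $\Lo(\Ex_2)$ is undecidable.

Taken together, Henkin quantifiers express every existential second-order sentence \cite{enderton70,walkoe70}. In poor vocabularies, however, the small ones can be decidable, and the boundary has been investigated since the 1970s.
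\begin{itemize}
\item The logic of $\He_2=\Ex_1$ is decidable in monadic vocabularies, and undecidable in the presence of one unary function symbol \cite{kl79}.
\item The logic containing all the quantifiers $\He_n$ is undecidable in the empty vocabulary \cite{km92}, and so is the logic containing all the quantifiers $\Ex_n$ \cite{mz04}.
\item The logic of $\He_4$ is undecidable with sufficiently many unary predicates \cite{km92,mz04}.
\end{itemize}

The closest earlier work is that of Zdanowski \cite{zdanowski19}, who used Tseitin's semigroup to show that $\Lo(\He_{12})$ and $\Lo(\Ex_{10})$ are undecidable. He posed the problems of closing the gap between these quantifiers and $\He_2$, and of determining what happens over finite models. We prove the following.
\begin{enumerate}
\item $\Lo(\Ex_n)$ is decidable if and only if $n=1$. The same holds over finite models.
\item $\Lo(\He_n)$ is undecidable for $n\geq4$, over all models and over finite models.
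\item $\Lo(\Ex_3)$ and $\Lo(\He_4)$ are also undecidable over infinite models.
\end{enumerate}
Both problems are thereby solved for the family $\Ex_n$. For the family $\He_n$ we fall short by one case, since we do not decide $\He_3$.

The difficulty with $\Ex_2$ is a lack of room. Each element carries only four Skolem values. The natural way to close one square of a grid uses all four, and with no predicates nothing is left to mark the square by a tile. We therefore leave the interiors of our grids unmarked and let only their boundaries compute.

Three ingredients of the proof are familiar. We store a composite term in an existential variable and check it against another assignment, as is done for $\Ex_{10}$ in \cite{zdanowski19} and for inclusion logic in \cite{hk15}. We code two counters by one number, following Minsky \cite{minsky67}. Finally, we use the folklore device of turning local inequalities into equalities by a global count in a finite model.

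Section 2 fixes notation and recalls the results we need. In Section 3 we associate a set of axioms with a counter machine and analyse its finite models. Section 4 completes the reduction and derives the results listed above.

\section{Preliminaries}

\subsection{Henkin quantifiers}

A model of the empty vocabulary is a non-empty set $D$. The formula $\He_n\,\phi$ holds in $D$ if there are functions $f_1,\ldots,f_n\colon D\to D$ such that $\phi$ holds for all $x_1,\ldots,x_n$ when $y_i=f_i(x_i)$. The formula $\Ex_n\,\phi$ holds if there are functions $f_i,g_i\colon D\to D$ such that $\phi$ holds for all $x,z$ when $y_i=f_i(x)$ and $w_i=g_i(z)$.

The logic $\Lo(Q)$ is closed under negation, so its validity and satisfiability problems over a class of models are equivalent. We call the logic \emph{decidable} over the class if these problems are decidable. If no class is mentioned, we mean the class of all models.

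\begin{thm}[\cite{kl79}]\label{KL}
$\Lo(\He_2)$ is decidable.
\end{thm}

As Ehrenfeucht observed (see \cite{henkin61}), the sentence
\begin{equation}\label{fin}
\neg\exists t\begin{pmatrix}\forall x\,\exists y\\ \forall z\,\exists w\end{pmatrix}\big((x=z\leftrightarrow y=w)\wedge y\neq t\big)
\end{equation}
holds exactly in the finite models. Hence finite satisfiability reduces to satisfiability in each of the logics that we consider.

A \emph{basic $Q$-sentence} is one of the form $\exists t_1\ldots\exists t_m\,Q\,\theta$ with $\theta$ quantifier-free.

\begin{lem}\label{translate}
Let $Q$ be $\Ex_n$ with $n\geq2$ or $\He_n$ with $n\geq4$. Every basic $\Ex_2$-sentence can be effectively translated into an equivalent basic $Q$-sentence.
\end{lem}
\begin{proof}
The formula $\Ex_2\,\theta(x,y_1,y_2,z,w_1,w_2)$ is equivalent to
\[
\He_4\,\big(x_1=x_2\wedge x_3=x_4\rightarrow\theta(x_1,y_1,y_2,x_3,y_3,y_4)\big).
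\]
Larger quantifiers are obtained by adding unused variables.
\end{proof}

\subsection{Two-row systems}

It is convenient to work with the Skolem functions directly. We omit parentheses, so $gfx$ means $g(f(x))$.

\begin{defi}\label{system}
A \emph{two-row system} consists of finitely many constants and finitely many axioms. Each axiom is a Boolean combination of equalities between the constants and the six terms
\[
x,\quad fx,\quad f'x,\qquad z,\quad gz,\quad g'z.
\]
A \emph{model} of the system is a set $D$ with functions $f,f',g,g'\colon D\to D$ and pairwise distinct values for the constants, such that the axioms hold for all $x,z\in D$.
\end{defi}

Quantifying the constants existentially turns a two-row system into a basic $\Ex_2$-sentence that has models of the same cardinalities.

\subsection{Counter machines}

A \emph{two-counter machine} $\K$ has finitely many states, including an initial state $q_0$ and a halting state $q_h\neq q_0$. We name its counters by the primes $2$ and $3$. Each state $q\neq q_h$ has one instruction, of one of the following forms, where $\pi\in\{2,3\}$:
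\begin{itemize}
\item increment counter $\pi$ and go to $q'$;
\item if counter $\pi$ is positive, decrement it and go to $q'$, and otherwise go to $q''$.
\end{itemize}

\begin{thm}[\cite{minsky67}]\label{minsky}
The problem whether a given two-counter machine halts, when started with both counters zero, is $\Sigma^0_1$-complete.
\end{thm}

A positive integer codes the two counter values by the exponents of $2$ and $3$ in its factorization. A \emph{port} is a pair $(q,\pin)$ or $(q,\pout)$, where $q$ is a state or a dummy symbol $\bot$. The \emph{rules} of $\K$ are the following tuples $(p,a,a_0;\,p',b,b_0)$:
\[
\begin{array}{ll}
\text{the start rule} & ((q_0,\pout),6,1;\ (\bot,\pout),0,0),\\
\text{the stop rule} & ((q_h,\pin),1,1;\ (\bot,\pout),0,0),\\
\text{for each increment} & ((q,\pin),1,1;\ (q',\pout),5\pi,5\pi),\\
\text{for each test} & ((q,\pin),\pi,\pi;\ (q',\pout),5,5)\text{ and}\\
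 & ((q,\pin),\pi,i;\ (q'',\pout),5\pi,5i)\text{ for }0<i<\pi.
\end{array}
\]
For each $j\geq0$, a rule has an \emph{instance} which gives the value $aj+a_0$ to $p$ and the value $bj+b_0$ to $p'$. Note that $a,a_0\geq1$ in every rule.

If $q\neq q_h$ is a state and $n\geq1$, then exactly one instance gives the value $n$ to $(q,\pin)$. Its other port and value code the configuration following the one coded by $q$ and $n$, and this value is greater than $n$. Every instance of the start rule codes the initial configuration.

\section{A two-row system for a counter machine}

Throughout this section $\K$ is a fixed two-counter machine. We construct the system of the following theorem and prove the structural lemmas about it. The proof of the theorem is completed in Section 4.

\begin{thm}\label{reduction}
From $\K$ one can compute a two-row system $S_\K$ that has a finite model if and only if $\K$ halts.
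\end{thm}

Informally, an instance of a rule is represented by a path called a spine. Certain vertices of the spine start unmarked paths called columns. The columns end in consecutive vertices of a further path, called a rail, so the rail is at least as long as the number of columns. Each spine has a rail on either side, and spines for successive steps share a rail. Small gadgets called plugs map the rails injectively back into the spines. In a finite model this leaves no slack in any rail.

\subsection{Sorts and axioms}

The constants of $S_\K$ are the elements of a set $C$ of \emph{sorts}, together with one more constant $\iota$. Given a model with domain $D$, we identify $C$ with a subset of $D$ and call the elements of $V=D\setminus C$ \emph{vertices}. Each sort has one of four \emph{shapes}: fork, straight, $\alpha$ or $\beta$.

\begin{defi}\label{shapes}
A vertex $v$ \emph{has sort} $\sigma$ if
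\[
\begin{array}{ll}
f'v=g'v=\sigma & \text{when $\sigma$ is a fork},\\
f'v=g'v=\sigma\text{ and }fv=gv & \text{when $\sigma$ is straight},\\
f'v=\sigma\text{ and }g'v=fv\in V & \text{when $\sigma$ has shape $\alpha$},\\
g'v=\sigma\text{ and }f'v=gv\in V & \text{when $\sigma$ has shape $\beta$}.
\end{array}
\]
The vertex is \emph{inner} if $f'v=g'v\in V$ and $fv\neq gv$. It is \emph{$f$-blank} if $f'v\in V$, and \emph{$g$-blank} if $g'v\in V$.
\end{defi}

The axioms will say that every vertex is inner or has a sort. Thus the $f$-blank vertices are the inner vertices and the $\beta$-vertices, and the $g$-blank vertices are the inner vertices and the $\alpha$-vertices.

With each rule $r=(p,a,a_0;p',b,b_0)$ we associate two \emph{blocks}. The \emph{periodic} block is a copy of $W(a,b)$ and the \emph{final} block is a copy of $W(a_0,b_0)$, where $W(k,l)$ is the word
\[
W(k,l)=\circ\,(\alpha\,\circ)^{4k}\,(\beta\,\circ)^{4l}.
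\]
Each position of each block is a sort of its own. The third position of a block is its \emph{socket}. The rule also has an \emph{end} sort $Z_r$. The sort \emph{next} to a position is the following position of the block, with two exceptions. Next to the last position of the periodic block are the first positions of both blocks of $r$, and next to the last position of the final block is $Z_r$.

The table below lists one half of the sorts. For a vertex $v$ of each sort, it prescribes the sorts of $fv$ and $gv$; a dash means that nothing is prescribed. In the last three lines, $B$ is a block, say a copy of $W(k,l)$, and $1\leq i\leq k+l$.

\begin{center}
\begin{tabular}{l|l|l|l}
sort of $v$ & shape & $f$-entry & $g$-entry\\ \hline
a position $\circ$ & straight & next & next\\
a position $\alpha$ & $\alpha$ & next & --\\
a position $\beta$ & $\beta$ & -- & next\\
$Z_r$ & fork & $U^*_{p'}$ & $U_p$\\ \hline
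$U_p$, for a port $p=(q,\cdot)$ & straight & $R_q$ & $R_q$\\
$R_q$ & fork & $fv\in C$ & in $\T$\\
$M$ & fork & $N$ & in $\T$\\
$N$ & $\beta$ & -- & in $\T$\\ \hline
$T_{B,i}$ & straight & $A_{B,i}$ & $A_{B,i}$\\
$A_{B,i}$ & $\alpha$ & $P_{B,i}$ & --\\
$P_{B,i}$ & straight & socket of $B$ & socket of $B$
\end{tabular}
\end{center}

The other half consists of a new sort $\sigma^*$ for each sort $\sigma$ in the table, and we put $\sigma^{**}=\sigma$. The \emph{mirror image} of a definition or statement is obtained by exchanging $f$ with $g$, $f'$ with $g'$, $\alpha$ with $\beta$, and each $\sigma$ with $\sigma^*$. The table is extended to the mirrored sorts by taking mirror images. The set $\T$ consists of the sorts $T_{B,i}$ with $i\leq k$ and the sorts $T^*_{B,i}$ with $i>k$. It is disjoint from its mirror image $\T^*$.

We often omit subscripts of sorts. The sorts
\[
U,\ A,\ P,\ N^*,\ T,\ T^*
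\]
are \emph{$g$-closed}, and their mirror images $U^*,A^*,P^*,N,T^*,T$ are \emph{$f$-closed}. Vertices of sort $Z$ or $Z^*$ are \emph{ends}, and vertices of sort $R$ or $R^*$ are \emph{roots}.

\begin{defi}
The axioms of $S_\K$ are the following conditions on vertices $x$ and $z$, together with the mirror images of (A2)--(A6).
\begin{enumerate}[({A}1)]
\item Every vertex is inner or has a sort. The vertex $\iota$ has sort $A_{B,1}$, where $B$ is the final block of the start rule.
\item The prescriptions of the table hold.
\item If $x$ is $f$-blank, then $fx\in V\setminus\{x\}$, $f'x=gfx$, and $gf'x\neq fx$.
\item If $z$ is $g$-blank, then $gz$ does not have a $g$-closed sort.
\item If $x$ and $z$ have the same straight sort and $fx=gz$, then $x=z$.
\item If $x$ is an $\alpha$-vertex or an end, and $g'z=fx$, then $x=z$ or $x=gz$.
\end{enumerate}
\end{defi}

These conditions have the form required by Definition \ref{system}. We express (A1) under the hypothesis $x=z$. Given (A1), a sort of shape other than $\beta$ can be read from $f'x$, and a sort of shape other than $\alpha$ can be read from $g'z$. This takes care of (A5) and (A6). It also takes care of (A4), under the hypothesis $x=gz$, since no $g$-closed sort has shape $\beta$. The last two conclusions of (A3) are written as $z=fx\rightarrow gz=f'x$ and $z=f'x\rightarrow gz\neq fx$.

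In (A2) we express an $f$-entry under the hypothesis $z=fx$ and a $g$-entry under the hypothesis $x=gz$. This is possible because, apart from the straight sorts, no $f$-entry has shape $\alpha$ and no $g$-entry has shape $\beta$. For a straight sort it suffices to express one of its two equal entries, and one of them can always be expressed.

By (A3) and its mirror image,
\begin{equation}\label{commute}
fgv=gfv\text{ for inner $v$},\qquad fgv=fv\text{ for $\alpha$-vertices $v$},\qquad gfv=gv\text{ for $\beta$-vertices $v$}.
\end{equation}
We also note that every vertex which is not $f$-blank has a sort with an $f$-entry.

\subsection{Columns}

In the rest of this section we work in a fixed finite model of $S_\K$. The clause about $\iota$ is not used, so the mirror image of each lemma holds as well.

Two distinct $\alpha$-vertices with the same $f$-value are called \emph{twins}, and so are two distinct $\beta$-vertices with the same $g$-value.

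\begin{lem}\label{local}
\begin{enumerate}[(a)]
\item An $\alpha$-vertex $x$ has no twin if $x=fv$ for an $f$-blank $v$, or if $fx=g'v$ for an inner $v$, or if the sort of $x$ is $g$-closed.
\item If $v$ is inner, then $fv$ does not have sort $P^*$, $A^*$, $N$, $M$ or $R$.
\item If $v$ is inner and $fv$ is straight, then $gv$ does not have the sort of $fv$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $y$ be a twin of $x$. Then $g'y=fx$ and $g'x=fy$, so (A6) gives $gy=x$ and $gx=y$. In the first case $gf'v=ggx=fv$, contrary to (A3). In the second case (A6) gives $x=gv=y$. In the third case $gy=x$ contradicts (A4).

(b) The first three sorts are $f$-closed. If $fv$ has sort $M$ or $R$, then the sort of $fgv=gfv$ is in $\T$. This is impossible, because the sorts in $\T$ are $f$-closed and are not $f$-entries.

(c) Otherwise $fgv=gfv$ and (A5) would give $gv=fv$.
\end{proof}

A \emph{spine vertex} is an end, or a vertex whose sort is a position of a block or the mirror image of one. A spine vertex $v$ other than an end has a \emph{successor}, namely $gv$ if $v$ has shape $\beta$ and $fv$ otherwise. The sort of $v$ is determined by the sort of its successor. The \emph{spine from $v$} is the sequence of iterated successors that starts with $v$. It is finite exactly when it reaches an end.

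\begin{defi}\label{column}
Let $s$ be a spine vertex of shape $\alpha$, and put
\[
v_i=g^{i+1}s,\qquad w_i=g^ifs\qquad(i\geq0).
\]
Let $d\leq\infty$ be least such that $v_d$ is not inner. The sequence $(v_i)_{i<d}$ is the \emph{column} of $s$. If $d$ is finite, then $v_d$ is the \emph{foot} of $s$. The \emph{track} of $s$ is the sequence $(w_i)_{i<t}$, where $t\leq\infty$ is defined as follows.
\begin{itemize}
\item Suppose that the spine from $fs$ contains an $\alpha$-vertex, and let $s^+$ be the first one. Then $w_0,\ldots,w_c$ is the part of that spine up to $s^+=w_c$, for some $c\geq1$. The track consists of this part followed by the column of $s^+$. If $t$ is finite, then $w_t$ is the foot of $s^+$.
\item Otherwise the spine from $fs$ reaches an end $e$, since an infinite spine repeats a single block forever. The track consists of this spine followed by the $U$-vertex $ge$, and $w_t$ is the root $gge$.
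\end{itemize}
\end{defi}

By \eqref{commute} and induction on $i$,
\begin{equation}\label{follow}
fv_i=w_i\qquad\text{for all finite }i\leq d.
\end{equation}
The next lemma lists the ways in which a column can end. Only the last one is intended.

\begin{lem}\label{feet}
In the notation of Definition \ref{column}, we have $d\leq t$. If $d$ is finite, then the foot $y$ of $s$ satisfies one of the following.
\begin{enumerate}[(i)]
\item $d=0$ and $y$ is a twin of $s$.
\item $y$ has sort $P^*$, and the track of $s$ contains a mirrored socket.
\item $y$ has sort $A^*$, $t$ is finite, and $w_t$ has sort $P^*$.
\item $y$ has sort $M$ or $N$, $d=t$, and $fy=w_t$ has sort $M$, $N$ or $R$.
\end{enumerate}
\end{lem}
\begin{proof}
We first treat finite $d$, by induction on $d$. If $s^+$ exists and $t\leq d+1$, then the column of $s^+$ has length $t-c-1<d$. Hence, whether or not $s^+$ exists,
\begin{equation}\label{last}
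\text{if $t\leq d+1$, then $w_t$ is a twin of $s^+$ or has sort $P^*$, $A^*$, $N$, $M$ or $R$.}
\end{equation}
If $t<d$, then $w_t=fv_t$ with $v_t$ inner, which contradicts \eqref{last} and Lemma \ref{local}(a,b). So $d\leq t$. The foot $y$ is the $g$-value of the $g$-blank vertex $s$ or $v_{d-1}$, so its sort is not $g$-closed. There are two cases.
\begin{itemize}
\item Assume that $y$ is not $f$-blank. The vertex $fy=w_d$ is a spine vertex, is inner, or has sort $U$, $P^*$, $A^*$, $N$, $M$ or $R$. By the table, with the $g$-closed sorts excluded, $y$ has sort $M$ or $P^*$, or is a spine vertex with successor $w_d$.

If $y$ has sort $M$, then $w_d$ has sort $N$, so $d=t$ and (iv) holds. Otherwise $w_d$ is a spine vertex, and we claim that $d<t$. Indeed, if $d=t$, then $s^+$ has a twin by \eqref{last}, although $s^+=fv_c$ with $v_c$ inner. Thus $w_d$ lies on the track, and (ii) holds if $y$ has sort $P^*$.

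Suppose that $y$ is a spine vertex. If $d=0$, then $y$ has the sort of $s$, $fy=fs$, and $y=gs\neq s$, so (i) holds. If $d>0$, then $y$ has the sort of $w_{d-1}$. This sort is straight, because $w_{d-1}$ is not an $\alpha$-vertex and $y$ is not a $\beta$-vertex. This contradicts Lemma \ref{local}(c) for $v=v_{d-1}$.

\item Assume that $y$ is $f$-blank. Then $y$ is a $\beta$-vertex, and $gy=gfy=w_{d+1}$. There are three possibilities: $y$ has sort $N$ and the sort of $gy$ is in $\T$; or $y$ has sort $A^*$ and $gy$ has sort $P^*$; or $y$ is a spine vertex and $gy$ is a straight spine vertex.

Suppose that $d=t$. The vertex $w_t=fy$ does not have an $f$-closed sort, and it is not a twin of $s^+$ by Lemma \ref{local}(a). By \eqref{last} it has sort $M$ or $R$. Then the sort of $gy$ is in $\T$, and (iv) holds.

Suppose that $d<t$. By \eqref{last} and the description of the track, the first possibility does not occur, and the second gives $d+1=t$ and (iii). In the third, $w_{d+1}$ is the successor of both $y$ and $w_d$, so both are $\beta$-vertices. As $w_d=fy\neq y$, they are twins. Since $y$ is the $g$-value of a $g$-blank vertex, this contradicts the mirror image of Lemma \ref{local}(a).
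\end{itemize}
Finally, let $d=\infty$. If $t$ were finite, then $w_t$ would be as in \eqref{last}, by the finite case applied to $s^+$ when $s^+$ exists. As before, this contradicts $w_t=fv_t$.
\end{proof}

A socket $h$ is \emph{occupied} if $h=ffx$ for a vertex $x$ of sort $A$, or $h=ggx$ for a vertex $x$ of sort $A^*$. We now show that the unintended cases of Lemma \ref{feet} do not occur after an occupied socket.

\begin{lem}\label{live}
Let $h$ be an occupied socket. Then the spine from $h$ is finite, and none of its vertices has a twin. Each of its $\alpha$-vertices has a foot satisfying (iv), and each of its $\beta$-vertices has a foot satisfying the mirror image of (iv).
\end{lem}
\begin{proof}
By symmetry we may assume that $h=ffx$ with $x$ of sort $A$. The spine from $h$ is then unmirrored, and $gh$ is its first $\alpha$-vertex.

\emph{Step 1: $gh$ has no twin.} Let $z=gx$, so that $fz=fx$ has sort $P$. The only sort with this $f$-entry is $A$, which is $g$-closed. Hence $z$ is $f$-blank and $f'z=gfx=h$. The sort of $h$ is not the $g$-entry of any sort of shape $\beta$. So $z$ is inner, and $fgz=g'z=h$.

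Consider any vertex $y$ with $fy=h$ which is the $g$-value of a $g$-blank vertex. It does not have sort $P$, by (A4). It does not have shape $\beta$, since then $gy=gh$, and no sort of shape $\beta$ has a $g$-entry of shape $\alpha$. By the table, $y$ is therefore inner or an $\alpha$-vertex.

This applies to $y=gz$. If $gz$ is an $\alpha$-vertex, it also applies to $y=ggz$, which differs from $gz$. In that case $gz$ has no twin by Lemma \ref{local}(a), as $fgz=g'z$, so $ggz$ is inner. Either way there is an inner $v$ with $fv=h$.

Now $fgv=gh$. Only the sort of $h$ has the sort of $gh$ as its $f$-entry, so $gv$ is $f$-blank by Lemma \ref{local}(c). By Lemma \ref{local}(a), $gh$ has no twin.

\emph{Step 2: the $\alpha$-vertices.} The spine contains no mirrored socket. So case (ii) of Lemma \ref{feet} occurs for none of its $\alpha$-vertices. Neither does case (iii), which for $s$ requires case (ii) for $s^+$. Therefore an $\alpha$-vertex $s$ on the spine that has no twin satisfies $d=t$, whether its column is finite or infinite.

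By \eqref{follow}, each vertex $w_i$ on the track of such an $s$ satisfies $w_i=fv_i$ and $gw_i=f'v_i$, with $v_i$ inner. By Lemma \ref{local}(a) and its mirror image, neither $s^+$ nor any $\beta$-vertex on the track has a twin. By induction from Step 1, no vertex of the spine has a twin, and $d=t$ for all of its $\alpha$-vertices.

\emph{Step 3: the $\beta$-vertices.} We use the mirror image of Lemma \ref{feet}, with the same numbering of cases. Case (i) has been excluded. Suppose that case (ii) holds for a $\beta$-vertex $s$ on the spine, so that its foot has sort $P$ and its track contains a socket. Then $s$ is the last $\beta$-vertex of its block. This block has at least four $\beta$-vertices, all of them after its socket. Hence the spine contains consecutive $\beta$-vertices $s'',s',s$ with no socket between them.

Since $d\leq t$, the column of $s'$ is finite. Only case (iii) can apply to it, so its foot has sort $A$. The column of $s''$ is then finite too, but none of the four cases can apply to it. So case (ii) does not occur, and hence neither does case (iii).

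\emph{Step 4: finiteness.} Let $s$ be an $\alpha$-vertex on the spine for which $s^+$ exists. By Step 2, $f$ maps the column of $s$ onto its track. The track contains the column of $s^+$, as well as the vertex $w_0$, which is not inner. So the column of $s$ has more distinct elements than that of $s^+$. As the model is finite, the spine is finite.

The last $\alpha$-vertex of the spine has a finite track. Using $d\leq t$ and going backwards, we see that all its $\alpha$-vertices have finite columns. The same holds for the $\beta$-vertices. By Steps 2 and 3, only case (iv) remains for their feet.
\end{proof}

For a root $\rho$ of sort $R$, let $\nu(\rho)$ be the number of $N$-vertices $y$ such that the sequence $y,fy,ffy,\ldots$ reaches $\rho$ without leaving $V$. For roots of sort $R^*$ we use the mirror image of this definition. Since $f\rho\in C$ in the first case and $g\rho\in C$ in the second, no vertex is counted for two roots.

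\begin{lem}\label{rail}
Suppose that the spine from an occupied socket ends in $e$ and contains $k\geq1$ vertices of shape $\alpha$. Then $\nu(gge)\geq\lceil k/2\rceil$, and $e$ is the only end with $g$-value $ge$.
\end{lem}
\begin{proof}
Let $y_0=gge$, and let $y_1,\ldots,y_k$ be the feet of the $\alpha$-vertices, starting from the last one. By Lemma \ref{live}, each $y_i$ with $i\geq1$ has sort $M$ or $N$, and $fy_i=y_{i-1}$. These vertices are distinct, since $y_i$ first reaches the root after exactly $i$ steps. The $f$-value of an $M$-vertex has sort $N$, whereas that of an $N$-vertex does not, because $N$ is $f$-closed. Hence $y_i$ has sort $N$ for all odd $i$.

The column of the last $\alpha$-vertex contains an inner vertex $v$ with $fv=e$ and $f'v=ge$. By the mirror image of (A6), every end with $g$-value $ge$ equals $fv$.
\end{proof}

\section{Undecidability of $\Lo(\Ex_2)$ and $\Lo(\He_4)$}

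\subsection{Finite models of $S_\K$}

We can now prove Theorem \ref{reduction}. The system $S_\K$ is clearly computable from $\K$.

\begin{proof}[Proof of Theorem \ref{reduction}]
\textit{Only-if part.} Fix a finite model of $S_\K$. Call an end \emph{live} if it lies on the spine from an occupied socket. Of any two such spines with the same end, one is a final segment of the other. Otherwise they would contain two distinct vertices with the same successor, and hence of the same sort. This is excluded by (A5) for straight vertices and by Lemma \ref{live} for the others.

Let $e$ be a live end of sort $Z_r$ or $Z_r^*$, where $r=(p,a,a_0;p',b,b_0)$. The longest spine from an occupied socket to $e$ contains one socket of the final block and some number $j\geq0$ of sockets of the periodic block. We associate with $e$ two \emph{terminals}: $(e,p)$ of value $aj+a_0$, and $(e,p')$ of value $bj+b_0$. These values form an instance of $r$. One of $ge$ and $fe$ has sort $U_p$ or $U_p^*$, and we \emph{attach} $(e,p)$ to the root to which this vertex points. The terminal $(e,p')$ is attached in the same way.

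Suppose that a terminal of value $n>0$ is attached to a root $\rho$, say of sort $R_q$. The spine just considered then contains at least $4n-1$ vertices of shape $\alpha$. By Lemma \ref{rail},
\begin{equation}\label{half}
n\leq\nu(\rho)/2.
\end{equation}
The port of the terminal is $(q,\pin)$ or $(q,\pout)$. The port and $\rho$ determine the $U$-vertex by (A5), and this vertex determines the end by Lemma \ref{rail}. So at most two terminals of positive value are attached to $\rho$, at most one for each port. The same conclusions hold for roots of sort $R_q^*$. If $\mu(\rho)$ denotes the sum of the values attached to $\rho$, then
\begin{equation}\label{upper}
\mu(\rho)\leq\nu(\rho)\qquad\text{for every root }\rho.
\end{equation}

We next count in the opposite direction. A \emph{slot} is a pair $(h,i)$, where $h$ is an occupied socket whose block is a copy of $W(k,l)$, possibly mirrored, and $1\leq i\leq k+l$. Every occupied socket lies on one of the longest spines considered above. Hence there are at most $\sum_\rho\mu(\rho)$ slots.

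By the table, each vertex of sort $N$ or $N^*$ leads through vertices of sorts $T_{B,i}$, $A_{B,i}$, $P_{B,i}$, or of their mirror images, to an occupied socket $h$. We assign the slot $(h,i)$ to it. This assignment is injective, because each step can be retraced:
\begin{itemize}
\item the slot determines the three sorts, and determines the $P$-vertex by (A5);
\item the $P$-vertex determines the $A$-vertex, since vertices of sort $A$ or $A^*$ have no twins by Lemma \ref{local}(a);
\item the $A$-vertex determines the $T$-vertex by (A5);
\item the $T$-vertex determines the original vertex, since $\T\cap\T^*=\emptyset$ and vertices of sort $N$ or $N^*$ have no twins by Lemma \ref{local}(a).
\end{itemize}
Thus $\sum_\rho\nu(\rho)\leq\sum_\rho\mu(\rho)$, and equality holds in \eqref{upper} for every root. Together with \eqref{half}, this shows that whenever a terminal has port $(q,\pout)$ and value $n>0$, some terminal has port $(q,\pin)$ and value $n$.

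The socket $ff\iota$ is occupied. It yields a terminal with port $(q_0,\pout)$ whose value codes two empty counters. If $\K$ did not halt, then repeated use of the previous paragraph would give terminals coding all successive configurations of $\K$, with strictly increasing values. There are only finitely many terminals, so $\K$ halts.

\medskip
\textit{If-part.} Assume that $\K$ halts after $m\geq1$ steps. Starting from $n_0=1$, the rules give codes $n_0,\ldots,n_m$ for the counter values. We obtain instances $I_0,\ldots,I_{m+1}$, where $I_0$ belongs to the start rule and $I_{m+1}$ to the stop rule. The vertices and the functions $f$ and $g$ are constructed in four stages. We describe each stage for one side only; the other side is its mirror image.
\begin{enumerate}
\item \emph{Spines.} For each instance $I_i$, with parameter $j$, take a spine $\Sigma_i$ consisting of $j$ periodic blocks, the final block and an end. Its sorts are mirrored if $i$ is even and positive, and unmirrored otherwise. Add the two neighbours of each end, of sorts $U$ and $U^*$, that the table prescribes.

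For $0\leq i\leq m$, the neighbours for the non-dummy out-port of $\Sigma_i$ and for the in-port of $\Sigma_{i+1}$ point to a common root $\rho_i$. This root has sort $R$ for even $i$ and sort $R^*$ for odd $i$. Each of the two dummy ports gets a root of its own.

\item \emph{Rails.} For a root $y_0=\rho_i$ of sort $R$, add vertices $y_1,\ldots,y_{4n_i}$ with $fy_k=y_{k-1}$. They have sort $N$ for odd $k$ and sort $M$ for even $k$. The $f$-value of each root of sort $R$ is an arbitrary element of $C$.

\item \emph{Columns.} Each of the two spines at such a root has exactly $4n_i$ vertices of shape $\alpha$. We treat them starting from the end. For the $k$-th one, $s$, the track $w_0,\ldots,w_{t-1}$ has already been constructed, and $w_t=y_{k-1}$. Add new inner vertices $v_0,\ldots,v_{t-1}$, put $v_t=y_k$, and set
\[
gs=v_0,\qquad gv_l=v_{l+1},\qquad fv_l=w_l\qquad(l<t).
\]

\item \emph{Plugs.} For each socket $h$ of an unmirrored block $B$ and each index $k$ for which $T_{B,k}$ is defined, add vertices $x_T,x_A,x_P$ of sorts $T_{B,k},A_{B,k},P_{B,k}$, leading to $h$ as the table prescribes. Add also an inner vertex $x_I$. Set $gx_A=x_I$ and $fx_I=x_P$, and let $gx_I$ be the $\alpha$-vertex preceding $h$.

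If $\rho_i$ has sort $R$, then $\Sigma_i$ and $\Sigma_{i+1}$ each have exactly $n_i$ plugs whose first vertex has a sort in $\T$. Match these $2n_i$ vertices with the odd numbers $k<4n_i$, and let $gy_k=gy_{k-1}$ be the vertex matched with $k$. Let $g$ map $y_{4n_i}$, and any dummy root of sort $R$, to an arbitrary vertex with a sort in $\T$. Such vertices exist for both $\T$ and $\T^*$, since $m\geq1$.
\end{enumerate}

The equations \eqref{commute} hold by construction, and $fv\neq gv$ for every inner $v$. Define $f'$ and $g'$ by Definition \ref{shapes}, with $f'v=g'v=gfv$ for inner $v$. The four functions are arbitrary on $C$. Let $\iota$ be the vertex $x_A$ of the unique plug of $\Sigma_0$. Then (A1), (A2) and (A5) hold by construction. We check the remaining axioms; their mirror images follow by the same arguments.

For (A3), it remains to see that the edges given by $f$ and $g$ on $V$ form no cycle of length one or two. Order the vertices as follows. First come all vertices $x_T$, then all $x_A$, all $x_I$ and all $x_P$. Next come the spines in their natural order, each column being inserted directly after the vertex that starts it. These are followed by the neighbours of the ends, the rails in order of decreasing index, and the roots. Every edge goes forward, except the edges from a rail or a root to a vertex $x_T$. So every cycle contains such a source vertex, a vertex $x_T$ and a vertex $x_A$.

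For (A4), the $g$-value of a $g$-blank vertex is inner, is a spine vertex, or has sort $M$, $N$, $U^*$, $P^*$, $M^*$ or $R^*$. None of these sorts is $g$-closed.

For (A6), let $g'z=fx$. Then $z$ is $g$-blank, and $gz$ is an $f$-preimage of $fx$.
\begin{itemize}
\item Let $x$ be an $\alpha$-vertex on a spine. The $f$-preimages of $fx$ are $x$, the first vertex $gx$ of its column, and possibly vertices of the $g$-closed sort $P$. The only $g$-preimage of $gx$ is $x$. Hence $gz=x$ or $z=x$.
\item Let $x=x_A$ have sort $A$. The $f$-preimages of $fx$ are $x$ and $x_I$, and the only $g$-preimage of $x_I$ is $x$.
\item Let $x$ have sort $N^*$. By (A4), $gz$ has sort $M^*$ or $R^*$. The only $g$-blank vertices with such a $g$-value have sort $N^*$, so $fz=g'z=fx$. Distinct $N^*$-vertices point to distinct plugs, so $z=x$.
\item Let $x$ be an end. Then $x$ is the only $f$-preimage of $fx$.
\end{itemize}
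We have thus obtained a finite model of $S_\K$.
\end{proof}

\subsection{The decision problems}

\begin{thm}\label{main}
Let $Q$ be $\Ex_n$ with $n\geq2$ or $\He_n$ with $n\geq4$. Finite satisfiability of basic $Q$-sentences in the empty vocabulary is $\Sigma^0_1$-complete. In particular, $\Lo(Q)$ is undecidable, both over finite models and over all models.
\end{thm}
\begin{proof}
Finite satisfiability is clearly in $\Sigma^0_1$. Hardness follows from Theorems \ref{minsky} and \ref{reduction} and Lemma \ref{translate}. For the class of all models, take the conjunction with the sentence \eqref{fin}.
\end{proof}

Theorem \ref{main} and Theorem \ref{KL}, again combined with \eqref{fin}, give the exact boundary for the family $\Ex_n$.

\begin{cor}
$\Lo(\Ex_n)$ is decidable if and only if $n=1$. The same holds over finite models.
\end{cor}

The counting argument above needs the model to be finite. With slightly larger quantifiers there is room to mark the squares of a grid, and infinite models can be treated directly.

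\begin{prop}
$\Lo(\He_4)$ and $\Lo(\Ex_3)$ are undecidable over infinite models.
\end{prop}
\begin{proof}
It is undecidable whether a finite set $C$ of Wang tiles can tile $\mathbb{N}^2$ \cite{berger66}. As before, we quantify distinct elements for the tiles and one further element $\iota$, and call the elements outside $C$ vertices.

For $\He_4$, let the Skolem functions be $f,g,h_0,h_1$. We impose the following conditions for every vertex $v$ and every $i\in\{0,1\}$.
\begin{itemize}
\item The elements $fv$ and $gv$ are vertices, and exactly one of $h_0v$ and $h_1v$ is in $C$.
\item If $h_iv\in C$, then $h_{1-i}fv$ is a tile that fits to the right of $h_iv$, and $h_{1-i}gv$ is a tile that fits above it.
\item If $h_iv\notin C$, then $h_iv=gfv$ and $h_iv=fgv$.
\end{itemize}
These split into conjuncts that apply each function to at most one argument, so they can be expressed with $\He_4$. In any model $f$ and $g$ commute on the vertices, and the tiles of the vertices $f^kg^l\iota$ form a tiling. Conversely, a tiling gives an infinite model on $C\cup\mathbb{N}^2$. Here $f$ and $g$ are the two unit shifts, and the tile at $(k,l)$ is stored in $h_i$ for $i\equiv k+l\pmod 2$.

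For $\Ex_3$, let the rows have Skolem functions $f,f',f''$ and $g,g',g''$. For every vertex $v$ we require that $fv$ and $gv$ are vertices, that $f'v=gfv$, $g'v=fgv$ and $f'v=g'v$, and that $f''v=g''v\in C$. We also require that $g''fv$ fits to the right of $f''v$, and that $f''gv$ fits above $g''v$. Each of these conditions uses each row at no more than one argument, and the rest of the proof is the same.
\end{proof}

\section{Conclusion}

We have shown that two universal and four existential variables in a Henkin prefix suffice to make the logic of pure equality undecidable. This settles the decision problem for every quantifier $\Ex_n$, and for every quantifier $\He_n$ except $\He_3$, both over all models and over finite models. Whether $\Lo(\He_3)$ is decidable remains open. Our proof for $\Ex_2$ relies on finiteness, so it also leaves open whether $\Lo(\Ex_2)$ is decidable when only infinite models are admitted.

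\end{document}
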